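\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{asm}[thm]{Assumptions}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stochastic Fokker-Planck equations without duality]
{Stochastic nonlinear Fokker-Planck equations without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

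\begin{abstract}
A short proof is given of the theorem of Coghi and Gess on the well-posedness
of stochastic nonlinear, non-local Fokker-Planck equations in the space of
measures. Uniqueness follows from It\^o's formula for a mollified
$\chi^2$-type distance between two solutions, and integration by parts. No
backward stochastic PDE and no superposition principle is used, and Lipschitz
coefficients suffice in every dimension. An example shows that one Lipschitz
condition, used in the original proof but not listed among its hypotheses,
cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the equation\footnote{Repeated indices are summed, and
$\partial_i=\partial/\partial x_i$.}
\begin{equation}\label{eq:main}
\left\{
\begin{array}{l}
d\mu=\big[\partial^2_{i,j}(a^{ij}(t,x,\mu)\mu)
-\partial_i(b^i(t,x,\mu)\mu)\big]dt
-\partial_i(\sigma^{ik}(t,x,\mu)\mu)\,dW^k_t,\\[2pt]
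\mu|_{t=0}=\mu_0,
\end{array}
\right.
\end{equation}
on $[0,T]\times\R^d$. The unknown $\mu_t$ is a random finite non-negative
measure, $W$ is a Brownian motion in $\R^{d_1}$, and $a,b,\sigma$ take values
in the symmetric $d\times d$ matrices, in $\R^d$ and in $\R^{d\times d_1}$.
The equation is parabolic and may degenerate: we only ask that
$2a-\sigma\sigma^T\geq0$, and we put
\begin{equation}\label{eq:alpha}
\alpha:=(2a-\sigma\sigma^T)^{1/2}.
\end{equation}
Our aim is an elementary proof of the main result of Coghi and Gess
\cite{CG}, in the following form.

\begin{thm*}[see Theorems \ref{thm:existence} and \ref{thm:uniqueness} below]
Let $b,\sigma,\alpha$ be measurable, bounded, and Lipschitz in $(x,\mu)$
uniformly in $t$. For every non-negative measure $\mu_0$ of mass
$r\in(0,\infty)$, equation \eqref{eq:main} has exactly one solution in the
sense of Definition \ref{def:solution}. It has weakly continuous paths, and it
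equals $r$ times the conditional law, given $W$, of the solution to the
McKean-Vlasov equation \eqref{eq:mkv}.
\end{thm*}

Neither a density nor any moment is required of the solution. In \cite{CG} the
coefficients must have $m>d/2+2$ bounded derivatives in $x$; we do not need
this. One correction to the original statement is necessary. The Lipschitz
continuity of $\alpha$ is used in \cite{CG}, but it is presented there as a
consequence of the hypotheses on $a$ and $\sigma$. In the variable $\mu$ it is
not a consequence, and without it uniqueness is false
(Proposition \ref{pro:example}). We therefore list it as a hypothesis.
Remarks \ref{rem:hypotheses} and \ref{rem:comparison} compare the statements in
detail.

\subsection*{Motivation and model}
Take $r=1$ and consider $N$ particles which interact through their empirical
measure $L^N$,
\[
dX^n_t=b(t,X^n_t,L^N_t)\,dt+\sigma(t,X^n_t,L^N_t)\,dW_t
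+\alpha(t,X^n_t,L^N_t)\,dB^n_t,\qquad n=1,\dots,N.
\]
As $N\to\infty$ the independent noises $B^n$ average out, the shared noise $W$
remains, and one is led to \eqref{eq:main}; see \cite{KX,CD}. If $\alpha$
degenerates, nothing smooths the limit. For $\alpha=0$, a Dirac mass stays a
Dirac mass. This is why uniqueness is wanted among all measures.

\subsection*{Literature}
Kurtz and Xiong \cite{KX} proved uniqueness for solutions with a density in
$L^2$, by estimating the $L^2$ norm of a mollified solution. Coghi and Gess
\cite{CG} reached general measures by duality. Their proof rests on the
$W^{m,2}$ theory and the maximum principle for degenerate backward stochastic
PDE of Du, Tang, Zhang \cite{DTZ}, together with Sobolev embedding. Duality
with a backward stochastic PDE is also the method of the recent work of Xiong,
Xu, Yang \cite{XXY} on filtering.

Lacker, Shkolnikov, Zhang \cite[Section 1.6]{LSZ} observed that the Lipschitz
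case follows from their superposition principle for SDE with random
coefficients. That principle covers far rougher coefficients than ours. Its
proof combines the approximation scheme of the deterministic theory with stable
convergence, measurable selection and a new strong existence theorem. Bugini,
Friz, Stannat \cite{BFS} obtained dimension-free assumptions for a rough path
version of \eqref{eq:main}, through rough SDE and a backward rough PDE. In
view of \cite{LSZ}, what is new here is the proof and not the weaker regularity.

The ingredients of our argument have a history. Convex functions of the
quotient of two solutions are a known tool for deterministic linear equations;
see Michel, Mischler, Perthame \cite{MMP} and Bogachev, R\"ockner,
Shaposhnikov \cite{BRS}. Quotients of measures mollified with a strictly
positive kernel appear in \cite[Section 8.1]{AGS} and \cite{F}. Lemma
\ref{lem:commutator} is a commutator estimate in the spirit of DiPerna, Lions
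\cite{DL}; for second order and stochastic versions for function-valued
solutions see \cite{LL,KX,PS}. We have not found these ideas combined to treat
measure-valued solutions of \eqref{eq:main}.

\subsection*{Outline of the proof}
As in \cite{KX,CG}, we freeze the measure in the coefficients. This reduces the
theorem to a Picard iteration for the McKean-Vlasov equation and to uniqueness
for a linear equation with random coefficients. The second point is the
difficult one, and it is there that we depart from \cite{CG}.

Let $\mu,\nu$ solve the same linear equation, and let $\eta_\eps$ be a positive
mollifier. The $L^2$ norm of $\eta_\eps*(\mu-\nu)$ may blow up as $\eps\to0$.
We divide by the mollified sum, and consider
\[
\cD_\eps(\mu,\nu)=\int\frac{(\eta_\eps*(\mu-\nu))^2}{\eta_\eps*(\mu+\nu)}\,dx .
\]
This is bounded by the total mass, and it converges to a quantity
$\cD(\mu,\nu)$ which vanishes only if $\mu=\nu$. It\^o's formula in two real
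variables and integration by parts give
\begin{equation}\label{eq:key}
\E\cD_\eps(\mu_t,\nu_t)\leq\cD_\eps(\mu_0,\nu_0)
+C\,\E\int_0^t\big(\cD(\mu_s,\nu_s)-\cD_\eps(\mu_s,\nu_s)\big)^{1/2}ds,
\end{equation}
with $C$ independent of $\eps$. In the limit,
$\E\cD(\mu_t,\nu_t)\leq\cD(\mu_0,\nu_0)$, and uniqueness follows.

\subsection*{Structure of the paper}
Section \ref{sec:notation} fixes the setting, and Section \ref{sec:mkv} solves
the McKean-Vlasov equation. Section \ref{sec:linear} contains the proof of
\eqref{eq:key}. The theorem is deduced in Section \ref{sec:nonlocal}. The
appendices contain the counterexample and a standard lemma on conditioning.

\section{Notations and assumptions}\label{sec:notation}

Vectors and matrices carry the Euclidean norm. By $C^n_b$ we mean the functions
on $\R^d$ with bounded continuous derivatives of orders $0,\dots,n$. Fix $r>0$.
Let $\cM_r$ be the set of non-negative Borel measures of mass $r$ on $\R^d$,
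with the metric
\[
\rho(\mu,\nu):=\sup\{\langle\mu-\nu,\varphi\rangle:\
|\varphi|\leq1,\ \operatorname{Lip}(\varphi)\leq1\}.
\]
This is a Polish space, and its topology is that of weak convergence.

Fix $\mu_0\in\cM_r$. On a probability space $(\Omega,\cF,\PP)$ with a complete
filtration $(\cF_t)$, let $(W,B)$ be an $(\cF_t)$-Brownian motion in
$\R^{d_1}\times\R^d$. Let $X_0$ be any $\cF_0$-measurable random variable with
law $\mu_0/r$. The objects $B$ and $X_0$ are auxiliary and can always be
adjoined by passing to a product space. Let $(\cW_t)$ be the completed
filtration of $W$, and $\cW:=\cW_T$. The increments of $W$ after time $t$ are
independent of $\cF_t$, so
\begin{equation}\label{eq:compatible}
\E[Z\mid\cW]=\E[Z\mid\cW_t]\qquad
\text{for bounded $\cF_t$-measurable $Z$.}
\end{equation}

In the notation of \cite{CG}, $L^1_{\omega,t}\cM_r$ is the set of jointly
measurable, $(\cW_t)$-adapted processes in $\cM_r$, and $L^1_\omega C_t\cM_r$
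is the subset of those with continuous paths. Integrability is automatic, as
the mass is fixed. We identify processes that are modifications of each other,
and always choose a progressively measurable modification.

Let $X$ be a continuous $(\cF_t)$-adapted process in $\R^d$. Take a regular
conditional law of the path $X$ given $\cW$, call its marginals
$\cL(X_t\mid\cW)$, and put $\mu^X_t:=r\cL(X_t\mid\cW)$. Then
\begin{equation}\label{eq:condlaw}
\langle\mu^X_t,f\rangle=r\,\E[f(X_t)\mid\cW]
\end{equation}
for every bounded $\cW\otimes\mathcal B(\R^d)$-measurable random function $f$.
The process $\mu^X$ is continuous by dominated convergence and adapted by
\eqref{eq:compatible}, so $\mu^X\in L^1_\omega C_t\cM_r$. For a second such
process $Y$, the conditional law of $(X_t,Y_t)$ is a coupling. This gives
$\rho(\mu^X_t,\mu^Y_t)\leq r\,\E[|X_t-Y_t|\mid\cW]$, and hence
\begin{equation}\label{eq:coupling}
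\E\rho(\mu^X_t,\mu^Y_t)^2\leq r^2\,\E|X_t-Y_t|^2.
\end{equation}

The coefficients of \eqref{eq:main} are always bounded Borel functions on
$[0,T]\times\R^d\times\cM_r$ with $2a-\sigma\sigma^T\geq0$, and $\alpha$ is
given by \eqref{eq:alpha}. The next conditions are imposed only where stated.

\begin{asm}\label{asm:main}
There is a constant $K$ such that, for each $f\in\{b,\sigma,\alpha\}$ and all
values of the arguments,
\begin{enumerate}[label=(\roman*)]
\item $|f(t,x,\mu)-f(t,y,\mu)|\leq K|x-y|$;
\item $|f(t,x,\mu)-f(t,x,\nu)|\leq K\rho(\mu,\nu)$.
\end{enumerate}
\end{asm}

\begin{rem}\label{rem:hypotheses}
The uniqueness theorem of \cite{CG} is stated under
\cite[Assumptions 5.1]{CG} with $m>d/2+2$. These ask for parabolicity, and for
$a,b,\sigma$ to be uniformly bounded in $C^m_b$ and Lipschitz in $(x,\mu)$.
They imply (i). Indeed, the square root of a non-negative definite matrix field
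in $C^2_b$ is Lipschitz, with a constant depending only on $d$ and the $C^2_b$
norm \cite[Theorem 5.2.3]{SV}. They also contain (ii) for $b$ and $\sigma$.

Condition (ii) for $\alpha$ is asserted after \cite[(3.1)]{CG}, and is needed
there to solve the McKean-Vlasov equation. It does follow from the other
hypotheses if $2a-\sigma\sigma^T$ is uniformly positive definite, or is
independent of $\mu$. The latter includes the conservation law case
$2a=\sigma\sigma^T$. In general it has to be assumed; see Appendix
\ref{app:example}.
\end{rem}

\section{McKean-Vlasov stochastic differential equation}\label{sec:mkv}

A solution of the McKean-Vlasov equation is a continuous $(\cF_t)$-adapted
process $X$ such that, for $t\in[0,T]$,
\begin{equation}\label{eq:mkv}
X_t=X_0+\int_0^tb(s,X_s,\mu^X_s)\,ds+\int_0^t\sigma(s,X_s,\mu^X_s)\,dW_s
+\int_0^t\alpha(s,X_s,\mu^X_s)\,dB_s .
\end{equation}
The following result and its proof are standard; compare \cite{KX,CD,CG}.

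\begin{thm}\label{thm:mkv}
Under Assumptions \ref{asm:main}, equation \eqref{eq:mkv} has a unique
solution.
\end{thm}

\begin{proof}
Let $\mathcal H$ be the set of continuous adapted processes $X$ which start at
$X_0$ and satisfy $\E\sup_t|X_t-X_0|^2<\infty$. It is complete for the metric
$(\E\sup_t|X_t-Y_t|^2)^{1/2}$. Write $\Phi(X)$ for the right-hand side of
\eqref{eq:mkv}. The coefficients are bounded, so $\Phi$ maps every continuous
adapted process into $\mathcal H$. Doob's inequality, the Lipschitz bounds and
\eqref{eq:coupling} give, for $X,Y\in\mathcal H$,
\[
\E\sup_{s\leq t}|\Phi(X)_s-\Phi(Y)_s|^2\leq C\int_0^t\E|X_s-Y_s|^2\,ds .
\]
By iteration, $\Phi^n$ has Lipschitz constant at most $((CT)^n/n!)^{1/2}$,
which is less than $1$ for large $n$. Thus $\Phi$ has exactly one fixed point.
\end{proof}

\section{Linear stochastic PDE}\label{sec:linear}

In this section $a,b,\sigma,\alpha$ are functions of $(t,\omega,x)$, and the
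equation is
\begin{equation}\label{eq:linear}
d\mu=\big[\partial^2_{i,j}(a^{ij}\mu)-\partial_i(b^i\mu)\big]dt
-\partial_i(\sigma^{ik}\mu)\,dW^k_t .
\end{equation}

\begin{asm}\label{asm:linear}
There is a constant $K$ for which the following hold.
\begin{enumerate}[label=(\roman*)]
\item The coefficients are measurable for the product of the
$(\cW_t)$-progressive $\sigma$-algebra and $\mathcal B(\R^d)$. Moreover,
$|b|,|\sigma|,|\alpha|\leq K$ and $2a=\sigma\sigma^T+\alpha\alpha^T$.
\item For all $(t,\omega)$, the functions $b,\sigma,\alpha$ are $K$-Lipschitz
in $x$.
\end{enumerate}
\end{asm}

\begin{defn}\label{def:linear}
A process $\mu\in L^1_{\omega,t}\cM_r$ solves \eqref{eq:linear} with initial
value $\mu_0\in\cM_r$ if, for each $\varphi\in C^2_b$ and each $t\in[0,T]$,
almost surely
\begin{equation}\label{eq:weak}
\langle\mu_t,\varphi\rangle=\langle\mu_0,\varphi\rangle
+\int_0^t\langle\mu_s,a^{ij}_s\partial^2_{i,j}\varphi
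+b^i_s\partial_i\varphi\rangle\,ds
+\int_0^t\langle\mu_s,\sigma^{ik}_s\partial_i\varphi\rangle\,dW^k_s .
\end{equation}
\end{defn}

\begin{lem}\label{lem:linear-existence}
Suppose that Assumption \ref{asm:linear}\,(i) holds. If $X$ is a continuous
adapted process which starts at $X_0$ and satisfies
\begin{equation}\label{eq:linear-sde}
dX_t=b_t(X_t)\,dt+\sigma_t(X_t)\,dW_t+\alpha_t(X_t)\,dB_t,
\end{equation}
then $\mu^X$ solves \eqref{eq:linear} with initial value $\mu_0$.
\end{lem}

\begin{proof}
By It\^o's formula,
\[
d\varphi(X_t)=(a^{ij}_t\partial^2_{i,j}\varphi+b^i_t\partial_i\varphi)(X_t)\,dt
+(\sigma^{ik}_t\partial_i\varphi)(X_t)\,dW^k_t
+(\alpha^{il}_t\partial_i\varphi)(X_t)\,dB^l_t .
\]
Integrate and apply $r\,\E[\,\cdot\mid\cW]$. Since $X_0$ is independent of
$\cW$, Lemma \ref{lem:conditioning} and \eqref{eq:condlaw} give
\eqref{eq:weak}.
\end{proof}

We turn to uniqueness. The next two lemmas involve neither time nor
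randomness. For $\eps>0$ let
\[
\eta_\eps(z):=c_d\,\eps^{-d}\exp\big(-\sqrt{1+|z|^2/\eps^2}\big),
\]
with $c_d$ chosen so that $\int\eta_\eps=1$. This kernel is smooth and strictly
positive, it has moments of all orders, and
\begin{equation}\label{eq:kernel}
|\nabla\eta_\eps|\leq\eps^{-1}\eta_\eps,\qquad
|\nabla^2\eta_\eps|\leq C_d\,\eps^{-2}\eta_\eps .
\end{equation}
Given $\mu,\nu\in\cM_r$, put $\lambda:=\mu+\nu$ and write $\mu-\nu=h\lambda$
with a Borel function $|h|\leq1$. Define
\[
p:=\eta_\eps*(\mu-\nu),\qquad q:=\eta_\eps*\lambda>0,\qquad g:=p/q\in[-1,1],
\]
and
\[
\cD(\mu,\nu):=\int h^2\,d\lambda,\qquad
\cD_\eps(\mu,\nu):=\int\frac{p^2}{q}\,dx .
\]
The quantity $\cD$ is the triangular discrimination of information theory
\cite{T}. It lies in $[0,2r]$, and it vanishes only when $\mu=\nu$. Finally,
set
\[
w(x,y):=h(y)-g(x),\qquad \pi(dx,dy):=\eta_\eps(x-y)\,dx\,\lambda(dy),
\]
and let $\|\cdot\|$ be the norm of $L^2(\pi)$. Note that $|w|\leq2$.
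\emph{From now on $\eta$ stands for $\eta_\eps(x-y)$, and all derivatives are
taken in $x$.} The definition of $g$ and the identity
$q\nabla g=\nabla p-g\nabla q$ say that, for every $x$,
\begin{equation}\label{eq:moments}
\int w\,\eta\,\lambda(dy)=0,\qquad
\int w\,\nabla\eta\,\lambda(dy)=q\nabla g .
\end{equation}

\begin{lem}\label{lem:approx}
We have $\cD(\mu,\nu)-\cD_\eps(\mu,\nu)=\|w\|^2$, and this tends to $0$ as
$\eps\to0$.
\end{lem}

\begin{proof}
By \eqref{eq:moments}, $g(x)$ is the orthogonal projection in $L^2(\pi)$ of
$h(y)$ onto the functions of $x$. Since $\|h(y)\|^2=\cD$ and
$\|g(x)\|^2=\cD_\eps$, the identity is Pythagoras' theorem. Moreover, for every
bounded Lipschitz function $f$,
\[
\|w\|\leq\|h(y)-f(x)\|\leq\|h-f\|_{L^2(\lambda)}
+C_{d,r}\,\eps\operatorname{Lip}(f).
\]
Let $\eps\to0$, and use that such functions are dense in $L^2(\lambda)$.
\end{proof}

In particular, $\cD$ is Borel on $\cM_r\times\cM_r$, as the pointwise limit of
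the Borel functions $\cD_\eps$. It\^o's formula for $\cD_\eps$ will produce
three kinds of terms, from the drift, the diffusion and the quadratic
variation. For a bounded vector field $V$ they are
\begin{align*}
I(V)&:=\iint w^2\,V^i(y)\,\partial_i\eta\;\lambda(dy)\,dx,\\
J(V)&:=\frac12\iint w^2\,V^i(y)V^j(y)\,\partial^2_{i,j}\eta\;\lambda(dy)\,dx,\\
Q(V)&:=\int\frac1q\Big(\int w\,V^j(y)\,\partial_j\eta\;\lambda(dy)\Big)^2dx
\ \geq\ 0 .
\end{align*}

\begin{lem}\label{lem:commutator}
If $V:\R^d\to\R^d$ is bounded by $K$ and $K$-Lipschitz, then
\[
|I(V)|+|Q(V)-J(V)|\leq C\|w\|,
\]
where $C$ depends only on $d$, $r$ and $K$.
\end{lem}

\begin{proof}
Write $S\approx S'$ if $|S-S'|\leq C\|w\|$ with such a constant. By
\eqref{eq:kernel} and \eqref{eq:moments} we have $|\nabla g|\leq2/\eps$, and
$\nabla^2g$ is bounded for fixed $\eps$. Each integration by parts below is in
$x$, for fixed $y$. It is legitimate because it pairs a bounded Lipschitz
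function with $\eta$ or $\partial_j\eta$, which decay exponentially.

We use two bounds. First, by the Cauchy-Schwarz inequality and scaling,
\begin{equation}\label{eq:small1}
\int|w|\,\frac{|x-y|^n}{\eps^n}\,d\pi
\leq\|w\|\Big(2r\int|z|^{2n}\eta_1(z)\,dz\Big)^{1/2}\approx0,\qquad n=1,2.
\end{equation}
Second, let $c(x,y)$ be a bounded Borel vector field which is $C$-Lipschitz in
$y$. The first identity in \eqref{eq:moments} allows us to subtract $c(x,x)$.
Then $|\nabla g|\leq2/\eps$ and \eqref{eq:small1} give
\begin{equation}\label{eq:small2}
\int w\,\nabla g(x)\cdot c(x,y)\,d\pi
=\int w\,\nabla g(x)\cdot\big(c(x,y)-c(x,x)\big)\,d\pi\approx0 .
\end{equation}

Since $\partial_i(w^2)=-2w\,\partial_ig$, integration by parts yields
\[
I(V)=2\int w\,\nabla g\cdot V(y)\,d\pi,\qquad
J(V)=\iint w\,\partial_ig\;V^i(y)V^j(y)\,\partial_j\eta\;\lambda(dy)\,dx .
\]
So $I(V)\approx0$ by \eqref{eq:small2}.

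Next, put $U:=V(y)-V(x)$ and $R(x):=\int w\,U^j\partial_j\eta\,\lambda(dy)$. By
\eqref{eq:moments}, the inner integral in $Q(V)$ equals
$q\,V(x)\cdot\nabla g+R$. By Cauchy-Schwarz, \eqref{eq:kernel}, $|w|\leq2$ and
\eqref{eq:small1},
\[
\int\frac{R^2}{q}\,dx\leq\int w^2\,\frac{|U|^2}{\eps^2}\,d\pi\approx0 .
\]
Expanding the square and using \eqref{eq:moments} again, we find
\begin{align*}
Q(V)&\approx\int(V\cdot\nabla g)\,\big(q\,V\cdot\nabla g+2R\big)\,dx\\
&=\iint w\,\partial_ig\;V^i(x)\big(V^j(x)+2U^j\big)\,\partial_j\eta\;
\lambda(dy)\,dx .
\end{align*}
To compare this with $J(V)$, note the identity
\[
V^i(x)\big(V^j(x)+2U^j\big)-V^i(y)V^j(y)=A^{ij}-U^iU^j,
\]
where $A^{ij}:=V^i(x)V^j(y)-V^i(y)V^j(x)$. The contribution of $U^iU^j$ is at
most $2K^2\int|w|\,|x-y|^2\eps^{-2}d\pi\approx0$ in absolute value. In the
remaining term we integrate by parts once more:
\begin{align*}
Q(V)-J(V)&\approx\iint w\,\partial_ig\;A^{ij}\,\partial_j\eta\;\lambda(dy)\,dx\\
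&=\int\big(\partial_ig\,\partial_jg-w\,\partial^2_{i,j}g\big)A^{ij}\,d\pi
-\int w\,\partial_ig\;\partial_jA^{ij}\,d\pi .
\end{align*}
The first integral on the last line is zero, because $A$ is antisymmetric. The
second has the form \eqref{eq:small2}, with
\[
c^i(x,y)=\partial_jA^{ij}
=(\partial_jV^i)(x)\,V^j(y)-V^i(y)\,(\partial_jV^j)(x).
\]
Here we take Borel versions of the weak derivatives of $V$ that are bounded by
$K$. This field is bounded and $C$-Lipschitz in $y$, so $Q(V)\approx J(V)$.
\end{proof}

\begin{thm}\label{thm:linear}
Suppose that Assumptions \ref{asm:linear} hold. If $\mu$ and $\nu$ solve
\eqref{eq:linear} with initial values $\mu_0,\nu_0\in\cM_r$, then
\[
\E\cD(\mu_t,\nu_t)\leq\cD(\mu_0,\nu_0),\qquad t\in[0,T].
\]
In particular, if $\mu_0=\nu_0$, then $\mu_t=\nu_t$ almost surely for every
$t$.
\end{thm}

\begin{proof}
We use the notation above for the pair $(\mu_t,\nu_t)$. Fix $\eps$ and $x$, and
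take $\varphi=\eta_\eps(x-\cdot)\in C^2_b$ in \eqref{eq:weak}. Then $p_t(x)$
and $q_t(x)$ have modifications which are It\^o processes, with
\[
dq=\Big(\int\big(a^{ij}(y)\partial^2_{i,j}\eta-b^i(y)\partial_i\eta\big)
\lambda(dy)\Big)dt
-\Big(\int\sigma^{ik}(y)\partial_i\eta\;\lambda(dy)\Big)dW^k,
\]
and the same formula for $dp$ with $h\lambda$ in place of $\lambda$. The
modifications agree with $p$ and $q$ for $dt\otimes\PP$-almost all
$(t,\omega)$, so we need not distinguish them in integrands. By
\eqref{eq:kernel}, all the coefficients of $dt$ and $dW^k$ are bounded by
$C_\eps q$. Hence $q$ is $q_0(x)>0$ times a stochastic exponential, and it stays
positive. We may therefore apply It\^o's formula to $p^2/q$:
\[
d\Big(\frac{p^2}q\Big)=2g\,dp-g^2dq
+\frac1q\big(d[p]-2g\,d[p,q]+g^2d[q]\big).
\]
The stochastic integrals have bounded integrands, so they have mean zero. As
$2gh-g^2=h^2-w^2$, the drift is
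\begin{align*}
G_t(x)={}&\int\big(h(y)^2-w^2\big)
\big(a^{ij}(y)\partial^2_{i,j}\eta-b^i(y)\partial_i\eta\big)\lambda(dy)\\
&+\frac1q\sum_k\Big(\int w\,\sigma^{ik}(y)\partial_i\eta\;\lambda(dy)\Big)^2 .
\end{align*}
It is jointly measurable in $(t,\omega,x)$, because $h$ enters only through
$h\lambda=\mu-\nu$. Also $|G|\leq C_\eps q$ and $\int q\,dx=2r$. Taking
expectations and then integrating in $x$, we obtain from Fubini's theorem
\[
\E\cD_\eps(\mu_t,\nu_t)=\cD_\eps(\mu_0,\nu_0)
+\E\int_0^t\!\!\int G_s(x)\,dx\,ds .
\]

Now fix $(s,\omega)$. The terms with $h(y)^2$ disappear on integration in $x$,
since derivatives of $\eta$ have integral zero. Let $\sigma^k$ and $\alpha^l$
be the columns of $\sigma$ and $\alpha$. From
$2a=\sigma\sigma^T+\alpha\alpha^T$ we get
\[
\int G_s\,dx=I(b)+\sum_k\big(Q(\sigma^k)-J(\sigma^k)\big)-\sum_lJ(\alpha^l).
\]
Since $-J(\alpha^l)\leq Q(\alpha^l)-J(\alpha^l)$, Lemmas \ref{lem:commutator}
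and \ref{lem:approx} bound the right-hand side by
$C\|w\|=C(\cD-\cD_\eps)^{1/2}$, with $C=C(d,d_1,r,K)$. This proves
\eqref{eq:key}. By Lemma \ref{lem:approx}, $0\leq\cD_\eps\leq\cD\leq2r$ and
$\cD_\eps\to\cD$ pointwise. The theorem follows by bounded convergence.
\end{proof}

\section{Non-local Fokker-Planck equations}\label{sec:nonlocal}

We return to the coefficients of Section \ref{sec:notation}. For
$\mu\in L^1_{\omega,t}\cM_r$, the coefficients \emph{frozen at} $\mu$ are the
functions $(t,\omega,x)\mapsto f(t,x,\mu_t(\omega))$ with
$f\in\{a,b,\sigma,\alpha\}$. They always satisfy Assumption
\ref{asm:linear}\,(i). Under Assumption \ref{asm:main}\,(i) they satisfy
Assumption \ref{asm:linear}\,(ii) as well. The notion of solution is that of
\cite[Definition 5.2]{CG}.

\begin{defn}\label{def:solution}
A process $\mu\in L^1_{\omega,t}\cM_r$ is a solution of \eqref{eq:main} if it
solves \eqref{eq:linear} in the sense of Definition \ref{def:linear}, with
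initial value $\mu_0$ and with the coefficients frozen at $\mu$.
\end{defn}

\begin{thm}\label{thm:existence}
If $X$ solves \eqref{eq:mkv}, then $\mu^X\in L^1_\omega C_t\cM_r$ solves
\eqref{eq:main}. In particular, under Assumptions \ref{asm:main}, equation
\eqref{eq:main} has a solution in $L^1_\omega C_t\cM_r$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:linear-existence} with the coefficients frozen at $\mu^X$.
Theorem \ref{thm:mkv} supplies $X$ for the second claim.
\end{proof}

\begin{thm}\label{thm:uniqueness}
Under Assumption \ref{asm:main}\,(i), every solution of \eqref{eq:main} is a
modification of $\mu^X$ for some solution $X$ of \eqref{eq:mkv}. If Assumption
\ref{asm:main}\,(ii) also holds, then the solution of \eqref{eq:main} is unique
in $L^1_{\omega,t}\cM_r$.
\end{thm}

\begin{proof}
Let $\mu$ be a solution, and freeze the coefficients at $\mu$. They are bounded
and Lipschitz in $x$. The iteration in the proof of Theorem \ref{thm:mkv}, with
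the measure argument held fixed, therefore gives a solution $X$ of
\eqref{eq:linear-sde} starting at $X_0$. By Lemma \ref{lem:linear-existence},
$\mu^X$ solves the same linear equation as $\mu$, with the same initial value.
Theorem \ref{thm:linear} shows that $\mu_t=\mu^X_t$ almost surely for each $t$.
By Fubini's theorem we may replace $\mu$ by $\mu^X$ in the coefficients of
\eqref{eq:linear-sde}, so $X$ solves \eqref{eq:mkv}. Under (ii) there is only
one such $X$, by Theorem \ref{thm:mkv}.
\end{proof}

\begin{rem}\label{rem:comparison}
Theorem \ref{thm:existence} contains \cite[Theorem 5.3]{CG}. By Remark
\ref{rem:hypotheses}, the first part of Theorem \ref{thm:uniqueness} gives the
representation of solutions in \cite[Theorem 5.4]{CG} under the hypotheses
printed there. The Lipschitz continuity of $\alpha$ in $\mu$ enters only
through Theorem \ref{thm:mkv}, which is also where it enters in \cite{CG}.
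\end{rem}

\appendix

\section{The Lipschitz condition on the square root}\label{app:example}

The following example satisfies \cite[Assumptions 5.1]{CG} for every $m$. The
mechanism is not new: we adapt to bounded coefficients a construction of
Manita, Romanov, Shaposhnikov \cite[Section 6]{MRS}.

\begin{pro}\label{pro:example}
Let $d=r=1$, $b=\sigma=0$ and
$a(t,x,\mu)=1\wedge\int(1\wedge|y|)\,\mu(dy)$. Then $a$ is bounded,
non-negative, constant in $x$ and $1$-Lipschitz for $\rho$. Equation
\eqref{eq:main} with $\mu_0=\delta_0$ has at least two solutions.
\end{pro}

\begin{proof}
The properties of $a$ are clear, and $\mu_t\equiv\delta_0$ is a solution. Let
$Z$ be a standard Gaussian variable, $\gamma_v$ the law of $\sqrt v\,Z$, and
$F(v):=\E(1\wedge\sqrt v\,|Z|)=a(\gamma_v)$. The function $F$ is continuous,
$0<F(v)\leq1$ for $v>0$, and $F(v)\geq F(1)\sqrt v$ for $v\leq1$. Hence
$v\mapsto\int_0^v(2F(u))^{-1}du$ is an increasing bijection of $[0,\infty)$.
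Its inverse $v(t)$ satisfies $v(0)=0$, and $v>0$ and $v'=2F(v)$ for $t>0$. For
$\varphi\in C^2_b$ and $t>0$, the heat equation gives
\[
\frac d{dt}\langle\gamma_{v(t)},\varphi\rangle
=\tfrac12v'(t)\langle\gamma_{v(t)},\varphi''\rangle
=a(\gamma_{v(t)})\langle\gamma_{v(t)},\varphi''\rangle .
\]
So $\mu_t=\gamma_{v(t)}$ is a second solution.
\end{proof}

\section{Remarks on conditional expectation}

For completeness we prove the standard fact used in Lemma
\ref{lem:linear-existence}; compare \cite[Appendix B]{CG}.

\begin{lem}\label{lem:conditioning}
Let $Y$ be a bounded, real, $(\cF_t)$-progressive process. Let $\bar Y$ be
$(\cW_t)$-progressive, with $\bar Y_s=\E[Y_s\mid\cW]$ almost surely for each
$s$. Then the conditional expectations given $\cW$ of
\[
\int_0^tY_s\,ds,\qquad\int_0^tY_s\,dW^k_s,\qquad\int_0^tY_s\,dB^l_s
\]
are $\int_0^t\bar Y_s\,ds$, $\int_0^t\bar Y_s\,dW^k_s$ and $0$, respectively.
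\end{lem}

\begin{proof}
First let $Y=Z\mathbf 1_{(u,v]}$, with $v\leq t$ and $Z$ bounded and
$\cF_u$-measurable. The first two claims hold because $W_v-W_u$ is
$\cW$-measurable and $\E[Z\mid\cW]$ is $\cW_u$-measurable, by
\eqref{eq:compatible}. The third holds because $B_v-B_u$ is centred and
independent of $\cF_u\vee\cW$. A general $Y$ is the limit in
$L^2(ds\otimes\PP)$ of finite sums $Y^n$ of such processes. By Jensen's
inequality, $\bar Y^n\to\bar Y$ in the same space. It\^o's isometry lets us
pass to the limit.
\end{proof}

\end{document}
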